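\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Delone sets and Lipschitz bijections]
{Delone sets with no Lipschitz bijection\\ onto the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension $d\ge2$, some repetitive Delone set
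admits no Lipschitz bijection onto $\Z^d$ and none from $\Z^d$.
Nothing is assumed about the inverse map, and the lattice may be
replaced with any Delone set. The proof uses a limit that keeps track
of all finite families of base points at once.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Delone set}, or separated net, is a uniformly discrete and
relatively dense subset of $\R^d$. Answering a question of Gromov
\cite{Gr:asy}, Burago and Kleiner \cite{BK} and McMullen \cite{Mc}
found, for $d\ge2$, Delone sets that are not bi-Lipschitz equivalent
to $\Z^d$. Their arguments need both Lipschitz bounds. If only one
bound is kept, we arrive at the following problem.
\begin{quote}
Does every Delone set in $\R^d$ admit a Lipschitz bijection onto $\Z^d$?
\end{quote}
Lipschitz injections and Lipschitz surjections always exist.
The finite version of the problem, due to Feige, was answered
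negatively by Dymond, Kalu\v{z}a and Kopeck\'a \cite{DKK}.
For infinite sets there is an additional difficulty: the lattice points
missed by one part of the set can be filled with points from
arbitrarily far away, and a pointed limit does not see those points.
To our knowledge, all earlier negative answers restrict the inverse map.
Viera \cite{Vi} imposed an asymptotic bound on its modulus of
continuity. Recently Bhat and Dymond \cite{BD} excluded Lipschitz
bijections that are pointwise co-Lipschitz, as well as co-Lipschitz
bijections that are pointwise Lipschitz. See also \cite{DK} for other
relaxations of bi-Lipschitz equivalence.
Here we settle the problem with no restriction on the inverse.

Throughout the paper we assume $d\ge2$; on the line all Delone sets are
bi-Lipschitz equivalent.

\begin{defn}[Relation $\precsim$]
For Delone sets $Y,Z\subset\R^d$, we write $Z\precsim Y$ if there is a
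Lipschitz bijection from $Y$ onto $Z$.
\end{defn}

This is a preorder. The lower and upper uniform densities of $Z$ are
\begin{align*}
D^-(Z)&:=\liminf_{t\to\infty}\,\inf_{x\in\R^d}
 t^{-d}\,\#\bigl(Z\cap(x+[0,t)^d)\bigr),\\
D^+(Z)&:=\limsup_{t\to\infty}\,\sup_{x\in\R^d}
 t^{-d}\,\#\bigl(Z\cap(x+[0,t)^d)\bigr).
\end{align*}
Both are positive and finite, and we put $\kappa(Z):=D^+(Z)/D^-(Z)\ge1$.
For an integer $K\ge2$, let
\[
\Omega_K:=\{\,Y\mid \Z^d\subset Y\subset K^{-1}\Z^d\,\}.
\]
With the product topology, $\Omega_K$ is a Cantor space consisting of
Delone sets. A set $Y\in\Omega_K$ is \emph{repetitive} if, for each
bounded $B\subset\R^d$, the vectors $v$ with $(Y-v)\cap B=Y\cap B$ form
a relatively dense set.

\begin{mthm}\label{mthm:no}
Let $Z\subset\R^d$ be a Delone set and $K$ a positive integer with
$K^d>\kappa(Z)$. Then $\Omega_K$ contains a family $\cY$ of the
cardinality of the continuum with the following properties.
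\begin{enumerate}
\item Every $Y\in\cY$ is repetitive.
\item No $Y\in\cY$ admits a Lipschitz bijection onto $Z$.
\item $Z$ admits no Lipschitz bijection onto any $Y\in\cY$.
\item There is no Lipschitz bijection from a member of $\cY$ onto
another member.
\end{enumerate}
\end{mthm}

For $Z=\Z^d$ we may take $K=2$, and (2) answers the problem.
Parts (2) and (3) contain the non-existence results quoted above from
\cite{Vi,BD}. The theorem also extends, from bi-Lipschitz to Lipschitz
bijections, Magazinov's theorem that there are continuum many classes
of Delone sets \cite{Ma} and the repetitive examples of Cortez and
Navas \cite{CN}. Repetitivity cannot be improved to linear
repetitivity, since linearly repetitive Delone sets are bi-Lipschitz
equivalent to $\Z^d$ \cite{ACG}.

The difficulty caused by distant points is real. In fact, for a typical
Delone set the answer is the opposite one.

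\begin{mthm}\label{mthm:yes}
For $Z$ and $K$ as in Main Theorem \ref{mthm:no}, the set
$\{\,Y\in\Omega_K\mid Z\precsim Y\,\}$ is comeager in $\Omega_K$.
\end{mthm}

In particular, there are sets that contain every finite patch of our
counterexamples and still admit a Lipschitz bijection onto $Z$
(Remark \ref{rem:patch}). The two theorems also show that $\precsim$ is
upward directed and has neither a maximal nor a least element
(Corollary \ref{cor:order}).

Our approach has a parallel in the compactification of the Gromov--Hausdorff
space by Nakajima and Shioya \cite{NS}, which in turn builds on
Gromov's pyramids \cite{Gr:green}. They compare two spaces by placing
the finite configurations of one in the other without shortening
distances, and they describe a limit by the pyramid of all such
configurations. No base point is chosen, the limit is an extended
metric space, and the order passes to the limit. After a change of
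scale, the inverse of a Lipschitz bijection is a map that does not
shorten distances, so this point of view fits our problem. We take the
term pyramid, and the view of a limit as an extended metric space, from
\cite{NS}. To a Delone set and a
sequence of scales we attach the family of limits seen from all finite
configurations of base points. Its members are finite unions of copies
of $\R^d$ at mutual distance $+\infty$. A Lipschitz bijection induces a
measure-preserving Lipschitz map on one of these members
(Theorem \ref{thm:limit}). We then construct a Delone set whose whole
pyramid is known, and in which one irregular density cannot be
cancelled by the other copies.

Several further ingredients have earlier sources. Encoding a density in
a Delone set goes back to \cite{BK,Mc}, and the use of chains of cubes
along an almost maximally stretched segment to \cite{BK}.
Lemma \ref{lem:inverse} is a version of results on regular maps in
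\cite{BoK,DKK}. Treating several Jacobians at once, together with a
category argument, is an idea of \cite{DKK}, and hierarchical
constructions of repetitive examples appear in \cite{CN}. We prove all
the versions that we need. The new steps are Theorem \ref{thm:limit},
the counting argument of Proposition \ref{prop:count}, which allows
arbitrary measurable weights, and the folding in Section \ref{sec:ex}.

\section{Preliminaries}

We write $|E|$ for Lebesgue measure, $B(x,r)$ for an open ball, and
$e_1$ for the first coordinate vector. We put $I:=(-1/2,1/2)^d$.
All other cubes are closed unless stated otherwise, and their sides are
parallel to the axes. A cube is \emph{rational} if its vertices are.
For a bounded measurable function $\tau$ and a bounded Borel set $E$,
we put
\[
\tau[E]:=\int_E\tau\,dx.
\]
A \emph{density} is a Borel function bounded above and below by
positive constants.

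\begin{defn}[Rescaled counting measure]
For a Delone set $Y$, $a\in\R^d$ and $R>0$, let
\[
\mu_Y(a,R):=R^{-d}\sum_{y\in Y}\delta_{(y-a)/R}.
\]
\end{defn}

Convergence of measures means convergence against compactly supported
continuous functions.

\begin{lem}\label{lem:cpt}
If $a_n\in\R^d$ and $R_n\to\infty$, then $\mu_Y(a_n,R_n)$ has a
convergent subsequence. Every limit has the form $\rho\,dx$ with
$D^-(Y)\le\rho\le D^+(Y)$.
\end{lem}

\begin{proof}
The measures are locally uniformly bounded. A limit gives an open cube
$Q$ mass at most $D^+(Y)|Q|$, and a closed cube $Q$ mass at least
$D^-(Y)|Q|$.
\end{proof}

We use the Brouwer degree $\deg(F,O,y)$, where $O\subset\R^d$ is
bounded and open, $F:\overline O\to\R^d$ is continuous, and
$y\notin F(\partial O)$; see \cite{FG}. It is locally constant in $y$,
is invariant under homotopies that avoid $y$ on $\partial O$, and
vanishes for $y\notin F(O)$. It equals $\pm1$ if $y$ has exactly one
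preimage and $F$ has an invertible derivative there. It also equals
$\pm1$ if $F$ is injective and $y\in F(O)$.

\begin{lem}\label{lem:vol}
Let $Q$ be a cube of side $\delta$, let $0<\eta\le1$, and let
$g,g':Q\to\R^d$ be continuous injections. If $g$ is $L$-Lipschitz and
$|g-g'|\le\eta\delta$ on $Q$, then
\[
|g(Q)\,\triangle\,g'(Q)|\le C\eta\delta^d,
\]
where $C$ depends only on $d$ and $L$.
\end{lem}

\begin{proof}
If the distance from $y$ to $g(\partial Q)$ exceeds $\eta\delta$, the
linear homotopy shows that $g$ and $g'$ have the same degree at $y$.
Then $y$ lies in both images or in neither. The remaining points are
covered by at most $C_d\,\eta^{1-d}$ balls of radius $(L+2)\eta\delta$.
\end{proof}

\section{Construction of the pyramid}\label{sec:pyramid}

In this section we pass from a Lipschitz bijection to a local identity
between densities.

\begin{defn}[Layered space]
A \emph{layered space} $(X,\rho)$ consists of
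$X=\{1,\dots,N\}\times\R^d$ and a density $\rho$ on $X$. Each
\emph{layer} $\{i\}\times\R^d$ carries the Euclidean metric and
Lebesgue measure, and different layers are at distance $+\infty$. The
restriction of $\rho$ to the $i$-th layer is denoted by $\rho_i$.
For a density $\sigma$ on $\R^d$, we write $\sigma\precsim(X,\rho)$ if
some Lipschitz map $F:X\to\R^d$ satisfies $F_*(\rho\,dx)=\sigma\,dx$.
\end{defn}

\begin{defn}[Pyramid of a Delone set]
Let $Y$ be a Delone set and let $R_n\to\infty$. The \emph{pyramid}
$\cP(Y,\{R_n\})$ is the set of layered spaces $(X,\rho)$ for which
there are a subsequence and points
$a_{1,n},\dots,a_{N,n}\in R_n\Z^d$ such that, along the subsequence,
\begin{enumerate}
\item[(i)] $|a_{i,n}-a_{j,n}|/R_n\to\infty$ for $i\ne j$;
\item[(ii)] $\mu_Y(a_{i,n},R_n)\to\rho_i\,dx$ for every $i$.
\end{enumerate}
We call $(X,\rho)$ \emph{centered} if one can take $a_{1,n}=0$.
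\end{defn}

The pointed limit at the origin is just the first layer of a centered
member. The next theorem says that the pyramid retains what this layer
loses.

\begin{thm}\label{thm:limit}
Let $Z\precsim Y$ and $R_n\to\infty$, and suppose that
$\mu_Z(0,R_n)\to\sigma\,dx$. Then $\sigma\precsim(X,\rho)$ for some
centered $(X,\rho)\in\cP(Y,\{R_n\})$.
\end{thm}

\begin{proof}
Let $f:Y\to Z$ be an $L$-Lipschitz bijection. By Kirszbraun's theorem
we extend it to an $L$-Lipschitz map $f:\R^d\to\R^d$.
By a \emph{configuration of size $N$} we mean a subsequence together
with points $a_{1,n}=0,a_{2,n},\dots,a_{N,n}\in R_n\Z^d$ that satisfy
(i) and
\[
\sup_{i,n}|f(a_{i,n})|/R_n<\infty.
\]
There is a configuration of size one. Given any configuration, take $t$
larger than this supremum. For large $n$ the balls $B(a_{i,n},tR_n)$
are disjoint, and $f$ maps their points in $Y$ injectively into
$Z\cap B(0,(L+1)tR_n)$. Counting points gives
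\[
N\,D^-(Y)\le(L+1)^dD^+(Z).
\]
We may therefore fix a configuration of the largest possible size $N$.
From now on $n$ runs over its subsequence.

For every $t>0$ there is $t'>0$ such that, for all large $n$,
\begin{equation}\label{eq:exhaust}
f^{-1}\bigl(B(0,tR_n)\bigr)\subset\bigcup_{i=1}^NB(a_{i,n},t'R_n).
\end{equation}
Otherwise, along a further subsequence, we find points $x_n$ with
$|f(x_n)|<tR_n$ and $\min_i|x_n-a_{i,n}|/R_n\to\infty$. Rounding $x_n$
to $R_n\Z^d$ produces a configuration of size $N+1$, which is
impossible.

Put $F_{i,n}(x):=R_n^{-1}f(a_{i,n}+R_nx)$. By the Arzel\`a--Ascoli
theorem and Lemma \ref{lem:cpt}, we may assume that $F_{i,n}$ converges
locally uniformly to an $L$-Lipschitz map $F_i$ and that (ii) holds.
This defines a centered member $(X,\rho)$ and a Lipschitz map
$F(i,x):=F_i(x)$.

Let $\varphi\ge0$ be a continuous function supported in $B(0,t)$, and
let $\chi$ be a compactly supported continuous function with
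$0\le\chi\le1$ and $\chi=1$ on $B(0,t')$. For large $n$ the sets
$a_{i,n}+R_n\operatorname{supp}\chi$ are disjoint. Since $f$ maps $Y$
bijectively onto $Z$, \eqref{eq:exhaust} gives
\[
\int\varphi\,d\mu_Z(0,R_n)
=\sum_{i=1}^N\int\chi\cdot(\varphi\circ F_{i,n})\,d\mu_Y(a_{i,n},R_n).
\]
Letting first $n\to\infty$ and then $\chi\uparrow1$, we obtain
$\int\varphi\,\sigma\,dx=\int_X(\varphi\circ F)\,\rho\,dx$.
\end{proof}

\begin{lem}\label{lem:inverse}
Let $F$ realize $\sigma\precsim(X,\rho)$, and let $W\subset X$ be
nonempty and open. Then there are an open ball $T\subset F(W)$ and
bi-Lipschitz embeddings $\psi_1,\dots,\psi_k:T\to X$ such that
$F\circ\psi_i=\id$, $\psi_1(T)\subset W$, and
\begin{equation}\label{eq:sheets}
\sigma[E]=\sum_{i=1}^k\rho[\psi_i(E)]
\end{equation}
for every Borel set $E\subset T$.
\end{lem}

\begin{proof}
Let $F$ be $L$-Lipschitz. Suppose that some points of $F^{-1}(B(y,r))$
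have mutual distances at least $r$. The balls of radius $r/2$ about
them are disjoint and are mapped into $B(y,(L+1)r)$. Comparing masses,
we bound their number by a constant $N_0$ independent of $y$ and $r$.
Thus $F^{-1}(B(y,r))$ is covered by $N_0$ open balls of radius $r$.
Consequently $F$ is proper, each fiber has at most $N_0$ points, and
each connected subset of $F^{-1}(B(y,r))$ has diameter at most $2N_0r$.

Call $y$ \emph{regular} if $F$ has an invertible derivative at every
point of $F^{-1}(y)$. By Rademacher's theorem and the area formula,
almost every $y$ is regular. Preimages of null sets are null, so $F(x)$
is regular for almost every $x\in X$. If $F(x)$ is regular, then $F$
has degree $\pm1$ at $F(x)$ on small balls about $x$, and hence maps
every neighborhood of $x$ onto a neighborhood of $F(x)$. In particular,
$F(W)$ contains a nonempty open set $V$.

Among the regular points of $V$, choose $y_0$ with the largest number
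$k$ of preimages. Denote them by $x_1,\dots,x_k$, where $x_1\in W$.
Take open balls $B_i$ about $x_i$ with disjoint closures and with
$B_1\subset W$. For a sufficiently small $r_0>0$, the ball
$T':=B(y_0,3r_0)$ satisfies
\[
T'\subset V\cap\bigcap_iF(B_i),\qquad F^{-1}(T')\subset\bigcup_iB_i.
\]
By the maximality of $k$, each regular $y\in T'$ has exactly one
preimage $\psi_i(y)$ in each $B_i$.

Put $T:=B(y_0,r_0)$. Let $y,y'\in T$ be regular and let
$|y-y'|<r<2r_0$, so that $y'\in B(y,r)\subset T'$. Let $O$ be the
component of $F^{-1}(B(y,r))$ containing $\psi_i(y)$. Then
$O\subset B_i$ and $F(\partial O)\cap B(y,r)=\emptyset$, whence
\[
\deg(F,O,y')=\deg(F,O,y)=\pm1.
\]
It follows that $\psi_i(y')\in O$ and
$|\psi_i(y)-\psi_i(y')|\le2N_0r$. Letting $r\downarrow|y-y'|$, we see
that $\psi_i$ is Lipschitz on the regular points of $T$. Its continuous
extension to $T$ satisfies $F\circ\psi_i=\id$, so it is bi-Lipschitz
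and takes values in $B_i$. For a Borel set $E\subset T$, the set
$F^{-1}(E)$ agrees with the disjoint union of the $\psi_i(E)$ up to a
null set. This proves \eqref{eq:sheets}.
\end{proof}

Each $\psi_i(T)$ lies in one layer and is open by invariance of domain.

\section{Construction of the density $\theta$}\label{sec:theta}

Let $\Theta$ be the set of $\theta\in L^\infty(I)$ with
$0\le\theta\le1$, equipped with the weak-$*$ topology. It is compact
and metrizable. We extend its members by zero outside $I$. In this
section we show that a generic $\theta\in\Theta$ satisfies none of the
identities to which \eqref{eq:sheets} will lead.

\begin{defn}[Chain and block]
A \emph{segment} is a set $s=[a,a+\ell e_1]$ with $a\in\Q^d$ and
$0<\ell\in\Q$. For an integer $M\ge1$, put $\delta:=\ell/M$.
The \emph{$M$-chain} of $s$ consists of the cubes
\[
Q_j:=a+j\delta e_1+[0,\delta]^d,\qquad 0\le j<M.
\]
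If $m$ divides $M$, the \emph{blocks} of length $m$ are the sets
$Q_{bm}\cup\dots\cup Q_{bm+m-1}$, $0\le b<M/m$.
\end{defn}

The chain has total volume $\ell^dM^{1-d}$, which tends to zero as
$M\to\infty$ because $d\ge2$. Hence:
\begin{itemize}
\item[($*$)] given $\theta\in\Theta$, a neighborhood of $\theta$ and a
segment $s\subset I$, for all large $M$ every member of $\Theta$ that
agrees with $\theta$ outside the $M$-chain lies in that neighborhood.
\end{itemize}

\begin{defn}[Extremal segment, straight block]
Let $U$ be a cube and $G$ a Lipschitz map from $U$ to a Euclidean
space. Put
\[
S(G):=\sup\{\,t^{-1}|G(x+te_1)-G(x)|\mid t>0,\ x,x+te_1\in U\,\}.
\]
For a segment $s=[a,a+\ell e_1]$ in the interior of $U$, put
$v:=\ell^{-1}(G(a+\ell e_1)-G(a))$. We call $s$
\emph{$\varepsilon$-extremal} for $G$ if $|v|^2\ge S(G)^2-\varepsilon$.
We call the $b$-th block \emph{$\eta$-straight} if
\[
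|G(x+j\delta e_1)-G(x)-j\delta v|\le\eta\delta
\qquad(x\in Q_{bm},\ 0\le j<m).
\]
\end{defn}

By continuity, $G$ has an $\varepsilon$-extremal segment for every
$\varepsilon>0$.

\begin{lem}\label{lem:straight}
For $L\ge1$, $0<\eta<1$ and $m\ge1$, there is
$\varepsilon=\varepsilon(d,L,\eta,m)>0$ with the following property.
Let $s$ be $\varepsilon$-extremal for an $L$-Lipschitz map $G$ on $U$.
Let $M\ge4L^2\sqrt d/\varepsilon$ be a multiple of $m$ such that the
$M$-chain of $s$ lies in $U$. Then at most $\eta M/m$ blocks of length
$m$ fail to be $\eta$-straight.
\end{lem}

\begin{proof}
For $u\in\{0\}\times[0,\delta]^{d-1}$, the mean $v_u$ of $\partial_1G$
over $s+u$ satisfies $|v_u-v|\le2L\sqrt d/M$. Since
$|\partial_1G|\le S(G)$, the mean of $|\partial_1G-v|^2$ over $s+u$ is
at most
\[
S(G)^2-2\langle v,v_u\rangle+|v|^2
\le\varepsilon+4L^2\sqrt d/M\le2\varepsilon.
\]
The same bound holds for the mean over the chain. By Chebyshev's
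inequality, the mean over a block is at most $2\varepsilon/\eta$, with
at most $\eta M/m$ exceptions.

Take a nonexceptional block and $0\le j<m$, and define on its first
cube
\[
\xi(x):=G(x+j\delta e_1)-G(x)-j\delta v.
\]
Integration along lines parallel to $e_1$ and the Cauchy--Schwarz
inequality show that the mean of $|\xi|$ is at most
$m\delta\sqrt{2\varepsilon/\eta}$. On the other hand, $\xi$ is
$2L$-Lipschitz. If $|\xi|>\eta\delta$ somewhere, then the mean of
$|\xi|$ is at least $c\,\delta$ for some $c=c(d,L,\eta)>0$. It suffices
to choose $\varepsilon$ with $m\sqrt{2\varepsilon/\eta}<c$.
\end{proof}

\begin{prop}\label{prop:ratio}
The following holds for all $\theta$ in a comeager subset of $\Theta$.
Let $U\subset I$ be a cube, $g_1,\dots,g_N:U\to\R^d$ bi-Lipschitz
embeddings, and $\alpha,\beta,\kappa,c_1,\dots,c_N>0$.
Put $J(E):=\sum_ic_i|g_i(E)|$. If
\[
J(E)\le(\alpha+\beta\theta)[E]\le\kappa J(E)
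\]
for all cubes $E\subset U$, then $\kappa\ge(\alpha+\beta)/\alpha$.
\end{prop}

\begin{proof}
Fix a segment $s\subset I$ and an integer $M_0$. Consider those
$\theta$ for which there is an even $M\ge M_0$ such that the $M$-chain
lies in $I$ and the mean of $\theta$ over $Q_j$ is less than $1/M$ for
even $j$ and greater than $1-1/M$ for odd $j$. They form an open set,
which is dense by ($*$). Let $\theta$ lie in all these countably many
sets.

Apply Lemma \ref{lem:straight} to $G:=(g_1,\dots,g_N)$ with $m=2$ and
any $0<\eta<1$. We obtain arbitrarily large $M$ and an $\eta$-straight
block $Q\cup Q'$ of an $M$-chain such that the mean of $\theta$ is less
than $1/M$ on $Q$ and greater than $1-1/M$ on $Q'=Q+\delta e_1$.
On $Q$, the map $g_i(\,\cdot+\delta e_1)$ is within $\eta\delta$ of a
translate of $g_i$. Lemma \ref{lem:vol} gives
$J(Q')\le J(Q)+C\eta\delta^d$, with $C$ independent of $\eta$ and $M$.
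Therefore
\[
\alpha+\beta(1-1/M)\le\kappa\,\delta^{-d}J(Q')
\le\kappa\,(\alpha+\beta/M+C\eta).
\]
Let $M\to\infty$ and then $\eta\to0$.
\end{proof}

When terms of both signs occur, a large oscillation of $\theta$ is no
longer an obstruction. We replace the alternating pattern with one
found by counting.

\begin{prop}\label{prop:count}
Fix $\sigma\in L^\infty(\R^d)$. For all $\theta$ in a comeager subset
of $\Theta$, there do not exist a rational cube $U\subset I$, real
numbers $c_1,\dots,c_N$, bi-Lipschitz embeddings
$g_1,\dots,g_N:U\to\R^d$, and functions
$\tau_1,\dots,\tau_N\in\{1,\ \sigma,\ \theta1_{I\setminus U}\}$
such that
\begin{equation}\label{eq:forbidden}
\theta[E]=\sum_{i=1}^Nc_i\,\tau_i[g_i(E)]
\qquad\text{for all cubes }E\subset U.
\end{equation}
\end{prop}

\begin{proof}
Fix $U$, $N$, an integer $L\ge1+\|\sigma\|_\infty$, and, for each $i$,
which of the three forms $\tau_i$ takes. There are countably many such
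choices. By a \emph{datum} we mean a pair $(c,G)$, where
$c\in[-L,L]^N$ and $G=(g_1,\dots,g_N):U\to\R^{Nd}$ is an $L$-Lipschitz
map with $|G|\le L$ and $|g_i(x)-g_i(x')|\ge|x-x'|/L$ for all $i,x,x'$.
The data form a compact set under uniform convergence. It suffices to
prove that the set of $\theta$ satisfying \eqref{eq:forbidden} for some
datum is meager.

By Lemma \ref{lem:vol}, there is $\eta=\eta(d,N,L)\in(0,1/5]$ with the
following property. If two data satisfy $|c-c'|\le\eta$ and
$|G-G'|\le5\eta\delta$ on a cube $Q\subset U$ of side $\delta$, then
\begin{equation}\label{eq:close}
\Bigl|\sum_ic_i\,\tau_i[g_i(Q)]-\sum_ic_i'\,\tau_i[g_i'(Q)]\Bigr|
<\delta^d
\end{equation}
for any functions $\tau_i$ bounded by $L$.

We first encode data along a chain. Let $s=[a,a+\ell e_1]$ be a segment
in the interior of $U$, and let $M$ be a multiple of $m$ so large that
the $M$-chain lies in $U$. Put $x_b:=a+bm\delta e_1$. To record a
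member of a compact metric space \emph{up to $r$} means to record the
piece containing it in a fixed partition into as few sets of diameter
at most $r$ as possible. The \emph{code} of $(c,G)$ consists of
\begin{enumerate}
\item[(a)] $c$ up to $\eta$, and the vector $v$, which satisfies
$|v|\le L$, up to $\eta/m$;
\item[(b)] the set of $\eta$-straight blocks;
\item[(c)] for each $b$, the map
$x\mapsto\delta^{-1}(G(x_b+\delta x)-G(x_b))$ up to $\eta$, in the
compact space of $L$-Lipschitz maps $[0,1]^d\to\R^{Nd}$ vanishing at $0$;
\item[(d)] for each $b$, the cell containing $G(x_b)$ in a fixed
partition of $\R^{Nd}$ into half-open cubes of diameter $\eta\delta$.
\end{enumerate}
Below, $C$ denotes constants depending only on $d$, $N$ and $L$.
There are at most $Cm^{Nd}$ possibilities in (a), and at most $C^{M/m}$
in (b) and (c) together. In (d), the first cell has at most
$C(M/\ell)^{Nd}$ possibilities. Each later cell has at most $Cm^{Nd}$
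possibilities once the preceding one is known, because
$|G(x_{b+1})-G(x_b)|\le Lm\delta$. The number of codes is therefore at
most
\[
(M/\ell)^{Nd}\,(Cm^{Nd})^{1+M/m}.
\]
Fix $m$, independently of $s$, so that $(Cm^{Nd})^{1/m}\le2^{1/4}$ for
this last constant $C$. For each $s$, there are then at most $2^{M/2}$
codes when $M$ is large. If two data have the same code, then (a), (c),
(d) and straightness give
\begin{equation}\label{eq:samecode}
|c-c'|\le\eta,\qquad
|G-G'|\le5\eta\delta\quad\text{on every $\eta$-straight block.}
\end{equation}

Let $\varepsilon=\varepsilon(d,L,\eta,m)$ be given by Lemma
\ref{lem:straight}. For a segment $s$ in the interior of $U$, let
$\cF_s$ be the set of $\theta$ that satisfy \eqref{eq:forbidden} for a
datum $(c,G)$ for which $s$ is $\varepsilon$-extremal. Every datum has
such a segment, and there are countably many segments. It remains to
show that $\cF_s$ is closed and has empty interior.

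Let $\theta^k\in\cF_s$ converge to $\theta$. We may assume that the
corresponding data $(c^k,G^k)$ converge to $(c,G)$. The segment $s$ is
$\varepsilon$-extremal for $G$, since $S$ is lower semicontinuous. By
Lemma \ref{lem:vol}, the indicator of $g_i^k(E)$ converges in $L^1$ to
that of $g_i(E)$ for each cube $E\subset U$. The functions $\tau_i^k$
are uniformly bounded and converge weak-$*$ to $\tau_i$. Hence
\eqref{eq:forbidden} passes to the limit, and $\cF_s$ is closed.

Suppose that $\theta$ is an interior point of $\cF_s$, and let $M$ be a
large multiple of $m$. For a word $w=(w_j)\in\{0,1\}^M$, let $\theta_w$
equal $w_j$ on $Q_j$ and $\theta$ outside the chain. By ($*$), every
$\theta_w$ belongs to $\cF_s$. Choose a corresponding datum for each
$w$. The functions $\tau_i$ do not depend on $w$, because the chain
lies in $U$. If the data of $w$ and $w'$ have the same code, then
\eqref{eq:forbidden}, \eqref{eq:close} and \eqref{eq:samecode} give
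$|w_j-w_j'|<1$, that is, $w_j=w_j'$, whenever $Q_j$ belongs to an
$\eta$-straight block. By Lemma \ref{lem:straight}, at most $\eta M$
indices remain. Thus at most $2^{\eta M}$ words share a code, and
\[
2^M\le2^{M/2}\,2^{\eta M}.
\]
This contradicts $\eta\le1/5$.
\end{proof}

\section{Construction of the Delone sets $Y_A$}\label{sec:Y}

We now prove Main Theorem \ref{mthm:no}. Put $\Lambda:=K^d$ and choose
$\gamma>0$ with
\[
\frac{\Lambda-\gamma}{1+\gamma}>\kappa(Z).
\]
By Lemma \ref{lem:cpt}, there are powers of nine
$1=R_0<R_1<R_2<\cdots$ and a density $\sigma$ such that, with
$q_n:=R_n/R_{n-1}$,
\begin{equation}\label{eq:scales}
\mu_Z(0,R_n)\to\sigma\,dx,\qquad
\Lambda\sum_{n\ge1}q_n^{-d}\le\gamma.
\end{equation}
By Baire's theorem, we can fix $\theta\in\Theta$ satisfying the
conclusions of Proposition \ref{prop:ratio} and of Proposition
\ref{prop:count} for this $\sigma$.

Divide $I$ into cubes of side $q_n^{-1/2}$, and divide each of them
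into cubes of side $q_n^{-1}$. Choose $\theta_n:I\to\{0,1\}$, constant
on the interiors of the small cubes, whose mean over each large cube
differs from that of $\theta$ by at most $q_n^{-d/2}$. Then
$\theta_n\to\theta$ in $\Theta$. Since $q_n$ is odd, the small cubes
have centers $z/q_n$, where $z\in\Z^d$ and $\|z\|_\infty<q_n/2$.

Let $A$ be an infinite set of positive integers, and put
$C_n:=\{\,z\in\Z^d\mid\|z\|_\infty<R_n/2\,\}$. We define three
functions $u_n^0,u_n^1,u_n^*:C_n\to\{1,\Lambda\}$ inductively, starting
from $u_0^0=u_0^*=1$ and $u_0^1=\Lambda$. The set $C_n$ is the disjoint
union of the sets $R_{n-1}z+C_{n-1}$ with $\|z\|_\infty<q_n/2$.
\begin{itemize}
\item For $z=0$, all three functions equal $u_{n-1}^*$ on this set.
\item For $z\ne0$, the functions $u_n^0$ and $u_n^1$ are translates of
$u_{n-1}^0$ and $u_{n-1}^1$, respectively. The function $u_n^*$ is a
translate of $u_{n-1}^e$, where $e=\theta_n(z/q_n)$ if $n\in A$ and
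$e=0$ if $n\notin A$.
\end{itemize}
Since $u_n^*$ extends $u_{n-1}^*$, these functions define
$u:\Z^d\to\{1,\Lambda\}$.

\begin{defn}[The set $Y_A$]
We define $Y_A\in\Omega_K$ as follows. In $z+[0,1)^d$, $z\in\Z^d$, it
contains only $z$ if $u(z)=1$, and it contains all $\Lambda$ points of
$K^{-1}\Z^d$ if $u(z)=\Lambda$.
\end{defn}

For $e=0,1$, the means of $u_n^e$ and $u_{n-1}^e$ differ by at most
$\Lambda q_n^{-d}$. Thus the means of $u_n^0$ and $u_n^1$ converge. We
denote their limits by $\alpha$ and $\alpha+\beta$, respectively. By
\eqref{eq:scales},
\begin{equation}\label{eq:ratio}
\frac{\alpha+\beta}{\alpha}\ge\frac{\Lambda-\gamma}{1+\gamma}
>\kappa(Z)\ge1.
\end{equation}
In particular, $\beta>0$. We call the open cubes $z+I$, $z\in\Z^d$,
\emph{tiles}. The following lemma describes all the layers in the
pyramid of $Y_A$.

\begin{lem}\label{lem:layers}
The set $Y_A$ is repetitive. Suppose that
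$\mu_{Y_A}(a_n,R_n)\to\rho\,dx$ along a subsequence, where
$a_n\in R_n\Z^d$.
\begin{enumerate}
\item For each $z\in\Z^d$, the function $\rho(z+\cdot)$ agrees almost
everywhere on $I$ with $\alpha$, $\alpha+\beta$ or $\alpha+\beta\theta$.
\item If the subsequence avoids $A$, then $\rho$ is almost everywhere
constant on each tile.
\item If the subsequence lies in $A$ and $a_n=0$, then
$\rho=\alpha+\beta\theta$ almost everywhere on $I$.
\end{enumerate}
\end{lem}

\begin{proof}
By construction, the restriction of $u$ to each set $R_nz+C_n$ is a
translate of $u_n^0$, $u_n^1$ or $u_n^*$. Using this at level $n+1$, we
see that $u$ is a translate of $u_n^*=u|_{C_n}$ on $R_{n+1}z+C_n$ for
every $z\in\Z^d$. Hence $Y_A$ is repetitive.

After rescaling by $R_n^{-1}$, each of the three patterns consists of
$q_n^d$ pieces of side $q_n^{-1}\to0$. The central piece has mass
$O(q_n^{-d})$. Every other piece has mass $q_n^{-d}$ times the mean of
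$u_{n-1}^0$ or $u_{n-1}^1$. Therefore the patterns $u_n^0$ and $u_n^1$
converge on $I$ to $\alpha$ and $\alpha+\beta$. The pattern $u_n^*$
converges to $\alpha+\beta\theta$ along $n\in A$ and to $\alpha$ along
$n\notin A$. For a given $z$, one of the three patterns occurs on
$a_n+R_nz+C_n$ for infinitely many $n$ of the subsequence, and on $C_n$
the pattern is always $u_n^*$. All three assertions follow.
\end{proof}

\begin{thm}\label{thm:onto}
There is no Lipschitz bijection from $Y_A$ onto $Z$.
\end{thm}

\begin{proof}
Suppose that there is one. Theorem \ref{thm:limit}, applied to
$\{R_n\}_{n\in A}$, gives a centered member $(X,\rho)$ of the pyramid
of $Y_A$ and a map $F$ realizing $\sigma\precsim(X,\rho)$. By Lemma
\ref{lem:layers}(3), $\rho_1=\alpha+\beta\theta$ on $I$.
Apply Lemma \ref{lem:inverse} with $W=\{1\}\times I$, which we identify
with $I$. On the open set $O:=\psi_1(T)\subset I$, the map $F$ is the
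bi-Lipschitz inverse of $\psi_1$, and \eqref{eq:sheets} becomes
\[
\sigma[F(E)]=\sum_{i=1}^k\rho[\psi_i\circ F(E)],\qquad E\subset O.
\]
The maps $\psi_i\circ F$ are open on $O$, and the union of the tiles is
open and dense in each layer. After shrinking $O$, we may assume that
each $\psi_i\circ F(O)$ lies in a single tile. Translating that tile to
$I$, we obtain bi-Lipschitz embeddings $g_i:O\to I$ with $g_1=\id$.
By Lemma \ref{lem:layers}(1),
\begin{equation}\label{eq:balance}
\sigma[F(E)]=\sum_{i=1}^k
\bigl(\alpha_i|g_i(E)|+\beta_i\,\theta[g_i(E)]\bigr),
\qquad E\subset O,
\end{equation}
with constants $\alpha_i$ and $\beta_i\in\{0,\beta\}$, where
$\beta_1=\beta$.

If $g_i$ moves a point of $O$, it maps a small neighborhood of that
point off itself. Shrinking $O$ finitely many more times, we arrange
that for each $i$ either $g_i=\id$ on $O$ or $g_i(O)\cap O=\emptyset$.
Let $H$ be the set of indices of the first kind, and choose a rational
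cube $U\subset O$. For $E\subset U$, \eqref{eq:balance} reads
\[
\Bigl(\sum_{i\in H}\beta_i\Bigr)\theta[E]
=\sigma[F(E)]-\sum_{i=1}^k\alpha_i|g_i(E)|
-\sum_{i\notin H}\beta_i\,(\theta1_{I\setminus U})[g_i(E)].
\]
Since $1\in H$, the coefficient on the left is positive. Dividing by it
gives an identity of the form \eqref{eq:forbidden}, contrary to the
choice of $\theta$.
\end{proof}

\begin{thm}\label{thm:from}
\begin{enumerate}
\item There is no Lipschitz bijection from $Z$ onto $Y_A$.
\item If $B$ is an infinite set of positive integers and $A\setminus B$
is infinite, there is no Lipschitz bijection from $Y_B$ onto $Y_A$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that such a bijection exists. Take a subsequence of $A$ in case
(1), and of $A\setminus B$ in case (2), along which $\mu_{Y_A}(0,R_n)$
converges, say to $\sigma'\,dx$. Then $\sigma'=\alpha+\beta\theta$ on
$I$. By Theorem \ref{thm:limit}, some map $F$ realizes
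$\sigma'\precsim(X,\rho)$ for a member $(X,\rho)$ of the pyramid of the
source set along this subsequence. The open set $F^{-1}(I)$ is nonempty
because $\sigma'[I]>0$. Lemma \ref{lem:inverse} gives a ball
$T\subset I$ and bi-Lipschitz embeddings $\psi_i$ with
\[
(\alpha+\beta\theta)[E]=\sum_i\rho[\psi_i(E)],\qquad E\subset T.
\]
In case (1) we have $D^-(Z)\le\rho\le D^+(Z)$. Proposition
\ref{prop:ratio}, with $c_i=D^-(Z)$, yields
$\kappa(Z)\ge(\alpha+\beta)/\alpha$.
In case (2), choose a cube $U\subset T$ such that each $\psi_i(U)$ lies
in a single tile. By Lemma \ref{lem:layers}(2) for $Y_B$, the density
$\rho$ equals a constant $c_i$ on that tile. Proposition
\ref{prop:ratio} now yields $1\ge(\alpha+\beta)/\alpha$.
Both conclusions contradict \eqref{eq:ratio}.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mthm:no}]
Take a family $\mathcal A$ of continuum many infinite sets of positive
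integers with pairwise finite intersections, and put
$\cY:=\{\,Y_A\mid A\in\mathcal A\,\}$. Lemma \ref{lem:layers} gives
(1), Theorem \ref{thm:onto} gives (2), and Theorem \ref{thm:from} gives
(3) and (4). Theorem \ref{thm:from}(2) also shows that the sets $Y_A$
are distinct.
\end{proof}

\section{Examples}\label{sec:ex}

We begin by showing why Section \ref{sec:Y} has to control every layer.

\begin{ex}
Let $\rho_1$ be any Borel function on $\R^d$ with $1\le\rho_1\le2$, and
put $\rho_2:=3-\rho_1$. The map that is the identity on both layers
sends $(\{1,2\}\times\R^d,\rho)$ to the constant density $3$. Thus any
irregularity of one layer can be cancelled by another.
\end{ex}

The same cancellation can be produced inside a single Delone set by
folding the coordinate axes.

\begin{proof}[Proof of Main Theorem \ref{mthm:yes}]
Put $\Lambda:=K^d$ and choose $\gamma>0$ with
$(1+\gamma)^4\kappa(Z)\le\Lambda$. For an odd integer $p$, define $t$
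by $D^-(Z)\,t^d=(1+\gamma)^2p^d$, and put
\[
Z_z:=Z\cap t\,(z+[0,1)^d),\qquad z\in\Z^d.
\]
If $p$ is large, then $(1+\gamma)p^d\le\#Z_z\le\Lambda p^d/(1+\gamma)$
for all $z$. We may therefore fix $p$ so that
\begin{equation}\label{eq:range}
p^d+\Lambda p^{d-1}\le\#Z_z\le\Lambda(p^d-p^{d-1})
\qquad(z\in\Z^d).
\end{equation}
We call $k+[0,1)^d$ the \emph{cell} of $k\in\Z^d$. A member of
$\Omega_K$ is specified independently in each cell, and it can have any
number of points from $1$ to $\Lambda$ there.

We use the Banach--Mazur game, in which two players alternately choose
nested nonempty open subsets of $\Omega_K$. A set is comeager if and
only if the second player can force the intersection to lie in it
\cite[Theorem 8.33]{Ke}. We describe a strategy for the second player.

Put $J_r:=\{-r,\dots,r-1\}$. Along with $Y$ we build a $1$-Lipschitz
map $\phi:\Z\to\Z$ satisfying $\phi(-1-k)=-1-\phi(k)$. Write
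$\Phi(k_1,\dots,k_d):=(\phi(k_1),\dots,\phi(k_d))$. After each of our
moves, the following will hold for some $r$; initially $r=0$.
\begin{enumerate}
\item[(i)] $\phi$ is defined on $J_{pr}$ and maps it $p$-to-one onto
$J_r$. If $r>0$, then $\phi(0)=0$ and $\phi(pr-1)=r-1$.
\item[(ii)] Our open set is obtained by specifying $Y$ exactly in the
cells of $J_{pr}^d$.
\item[(iii)] For each $z\in J_r^d$, the cells of $\Phi^{-1}(z)$ contain
exactly $\#Z_z$ points of $Y$ in total.
\end{enumerate}
The opponent's next open set contains a set obtained by specifying $Y$
in the cells of $J_{pr+h}^d$, for some $h\ge1$. Extend $\phi$ to
$\{pr,\dots,p(r+h)-1\}$ by running through $r,\dots,r+h-1$ exactly $p$
times, alternately forward and backward. Extend it to the negative side
by symmetry. The first and last runs are forward, so $\phi$ remains
$1$-Lipschitz and (i) holds for $r+h$.

Let $z\in J_{r+h}^d\setminus J_r^d$. Some coordinate of $z$ lies
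outside $J_r$, and only one of its $p$ preimages lies in $J_{pr+h}$.
Hence $Y$ has been specified in at most $p^{d-1}$ of the $p^d$ cells of
$\Phi^{-1}(z)$. By \eqref{eq:range}, we can specify it in the others so
that the total number of points is $\#Z_z$. These fibers partition
$J_{p(r+h)}^d\setminus J_{pr}^d$, so we obtain a move satisfying
(i)--(iii) for $r+h$.

The play determines one set $Y$, and (iii) holds for all $z\in\Z^d$.
For each $z$, map the points of $Y$ in the cells of $\Phi^{-1}(z)$
bijectively onto $Z_z$. This gives a bijection $f:Y\to Z$. Since $\Phi$
is $1$-Lipschitz and distinct points of $Y$ are at least $1/K$ apart,
\[
|f(y)-f(y')|\le t\,(|y-y'|+2\sqrt d)\le t\,(1+2K\sqrt d)\,|y-y'|
\]
for distinct $y,y'\in Y$. Thus $Z\precsim Y$.
\end{proof}

\begin{rem}\label{rem:patch}
The sets whose $\Z^d$-translates are dense in $\Omega_K$ form a
comeager subset. By Main Theorem \ref{mthm:yes}, one such set $Y$
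satisfies $Z\precsim Y$. Every counterexample $Y_A$ is a limit of
translates of $Y$, and each of its finite patches occurs in $Y$. So the
existence of a Lipschitz bijection onto $\Z^d$ does not pass to limits
of translates. By contrast, bi-Lipschitz equivalence to $\Z^d$ does
pass to such limits, by a diagonal argument.
\end{rem}

\begin{cor}\label{cor:order}
For the preorder $\precsim$ on the Delone sets in $\R^d$, any two
elements have a common upper bound, and every element belongs to an
antichain of the cardinality of the continuum. There is neither a
maximal element nor a least element.
\end{cor}

\begin{proof}
Given $Z$ and $Z'$, take $K$ with $K^d>\max\{\kappa(Z),\kappa(Z')\}$
and intersect the two comeager sets of Main Theorem \ref{mthm:yes}.
This gives an upper bound. Main Theorem \ref{mthm:no} gives the
antichains and excludes a least element. Finally, let $Z'$ be
incomparable with $Z$, and let $Y$ be an upper bound of both. Then
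$Y\precsim Z$ would imply $Z'\precsim Z$, so $Z$ is not maximal.
\end{proof}

\begin{ques}
If $\Z^d\precsim Y$ and $Y\precsim\Z^d$, must $Y$ be bi-Lipschitz
equivalent to $\Z^d$?
\end{ques}

\end{document}
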